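\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\Z{{\mathbb Z}}
\def\one{\mathbf 1}
\def\phhi{{\varphi}}
\def\la{\langle}
\def\ra{\rangle}
\def\adj{\operatorname{adj}}

\begin{document}

\title{Periodic Staircase Matrices and Short Pl\"ucker Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman, Shapiro and Vainshtein showed that the core determinant of a periodic staircase
matrix satisfies a generalized exchange relation in which the new variable is a polynomial.
We give a short proof of their theorem by writing the relation as a sum of three-term
determinantal identities. The proof needs neither Krylov determinants nor the irreducibility
of the core determinant, and it yields a formula for the new variable that has no denominators.
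\end{abstract}
\maketitle

\section{Introduction}

Cluster algebras, introduced in \cite{FZ}, describe the coordinate rings of many varieties
in Lie theory, among them Grassmannians \cite{Scott} and double Bruhat cells \cite{BFZ}. In
these examples, mutations of the initial seed are given by classical three-term identities
between minors. Some other varieties call for the longer exchange relations of Chekhov and
Shapiro \cite{CS}; the Drinfeld double of $GL_n$ studied in \cite{GSVDouble} is one of them.

A general source of such relations was found by Gekhtman, Shapiro and Vainshtein. To a
periodic staircase matrix with blocks $X$ and $Y$ they attach a polynomial $\phhi_1$, the
core determinant. Their main theorem \cite[Theorem 3.2]{GSV} says that $\phhi_1$ divides a
certain exchange polynomial whose coefficients come from $\det(\lambda Y+\mu X)$. It
underlies generalized cluster structures on the Drinfeld double and on periodic band
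matrices \cite{GSV,GSVNew}, and the latter structure was related to cyclic symmetry loci in
Grassmannians in \cite{Fraser}. More recently, periodic staircase matrices have appeared in
the study of Belavin--Drinfeld data that fail to be aperiodic \cite{GSVBir,GSVPull}.

The proof in \cite{GSV}, which is the only earlier one known to us, has three stages. First,
three minors are rewritten as Krylov determinants for a matrix derived from $XY^{-1}$
\cite[Lemmas 3.3--3.5]{GSV}. Next, an identity for such determinants
\cite[Proposition 8.1]{GSVDouble} produces the quotient $\phhi_1^*$ as a rational function.
Finally, $\phhi_1^*$ is seen to be a polynomial because $\phhi_1$ is irreducible, and
irreducibility is established by a case-by-case induction on three parameters
\cite[Section 7.2]{GSV}.

In this paper we prove the same theorem, in full generality, without any of these stages.
We observe that each coefficient of $\det(Y+tX)$, multiplied by a fixed minor, is a sum of
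two determinants. Once this is substituted into the exchange polynomial, neighboring terms
pair up by Cramer's rule, and each pair is a multiple of $\phhi_1$. As a result we obtain
$\phhi_1^*$ as an explicit polynomial with integer coefficients.

The tools are classical. Adding up block rows with weights $1,t,t^2,\dots$ is the usual way
to handle the Sylvester matrix, and block bidiagonal matrices of the kind used here go back
to Kronecker's theory of singular pencils, see \cite[Ch.~XII]{Gant}. Comparing coefficients
in a determinantal identity with a parameter is a device that \cite[Sections 4, 5]{GSV}
applies to ordinary exchange relations.

Section~\ref{gen} fixes the terminology. In Section~\ref{identity} we state and prove the
exchange relation (Theorem~\ref{main}). Sections~\ref{double} and~\ref{band} illustrate the
formula for $\phhi_1^*$ on the Drinfeld double and on band matrices. Section~\ref{minors}
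supplies the proof of the lemma on the coefficients of $\det(Y+tX)$.

\section{Generalized exchange relations}\label{gen}

In a generalized cluster structure, every mutable variable $x$ of a seed has a multiplicity
$d\ge1$, and mutation replaces $x$ by the element $x^*$ defined by
\[
xx^*=\sum_{i=0}^d p_iu^iv^{d-i}.
\]
Here $u$ and $v$ are monomials in the other mutable variables, and $p_i$ are monomials in the
frozen ones. The case $d=1$ is the ordinary exchange relation; full definitions can be found
in \cite[Section 2]{GSV}. When the variables of the seed are polynomials, $x^*$ is a priori
only a rational function, and one has to show that $x$ divides the right hand side. The
theorem below is a statement of this kind. Its proof uses no facts about cluster structures.

\section{Exchange identity for the core determinant}\label{identity}

We keep the notation of \cite{GSV}. Thus, $A_I^J$ is the submatrix of $A$ with rows $I$ and
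columns $J$, a missing index set means that all rows or columns are taken, and a hat marks a
deleted index.

Fix integers $n\ge a>b+1\ge1$ and put $k=a-b\ge2$, $N=(k-1)n+b$. Let $X$ and $Y$ be the
$n\times n$ matrices
\begin{equation}\label{shape}
X=\begin{bmatrix}0_{a\times b}&\ast\\0&0\end{bmatrix},\qquad
Y=\begin{bmatrix}\ast&\ast\\0_{(n-a)\times b}&\ast\end{bmatrix}
\end{equation}
whose starred entries are independent variables, and let $R$ be the ring of polynomials over
$\Z$ in these variables. The {\em periodic staircase matrix\/} $L$ is the infinite block
bidiagonal matrix with $Y$ on the diagonal and $X$ below it. We need its $kn\times N$ fragment
\begin{equation}\label{blocks}
\begin{bmatrix}B_0\\B_1\\\vdots\\B_{k-2}\\B_{k-1}\end{bmatrix}=
\begin{bmatrix}
Y&&&&\\
X&Y&&&\\
&\ddots&\ddots&&\\
&&X&Y&\\
&&&X&Y^{[1,b]}
\end{bmatrix},
\end{equation}
where each $B_i$ is $n\times N$ and the last block column is empty if $b=0$. Denote by $r_i$
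the first row of $B_i$. By~\eqref{shape}, the last $n-a$ rows of $B_{k-1}$ are zero. Removing
these rows and the rows $r_0,\dots,r_{k-1}$ from~\eqref{blocks} leaves the $N\times N$ matrix
\[
\Phi=\begin{bmatrix}
Y_{[2,n]}&&&&\\
X_{[2,n]}&Y_{[2,n]}&&&\\
&\ddots&\ddots&&\\
&&X_{[2,n]}&Y_{[2,n]}&\\
&&&X_{[2,a]}&Y_{[2,a]}^{[1,b]}
\end{bmatrix}
\]
called the {\em core\/} of $L$. Put $\phhi_i=\det\Phi_{[i,N]}^{[i,N]}$ for $1\le i\le N$ and
$\phhi_{N+1}=1$; the {\em core determinant\/} is $\phhi_1$. Further, put
$\bar Y=Y_{[2,n]}^{[2,n]}$.

\begin{lemma}\label{degree}
The degree of $\det(Y+tX)\in R[t]$ in $t$ is exactly $k$.
\end{lemma}

\begin{proof}
The variable $t$ occurs only in the first $a$ rows. In any nonzero term of the determinant,
$b$ of these rows are matched with the first $b$ columns, which are free of $t$. So the degree
is at most $a-b=k$. Setting $X_{[1,k]}^{[b+1,a]}$, $Y_{[k+1,a]}^{[1,b]}$ and
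$Y_{[a+1,n]}^{[a+1,n]}$ to identity matrices and all other entries to zero gives $\pm t^k$.
\end{proof}

Hence $\det(\lambda Y+\mu X)=\lambda^{n-k}\sum_{i=0}^kc_i\mu^i\lambda^{k-i}$ with
$c_i=c_i(X,Y)\in R$ and $c_0=\det Y$. For $1\le i\le k-1$, let $\psi_i$ be the minor $\phhi_2$
computed after the $n$th row of $\Phi$ has been replaced by $r_i$. Finally, abbreviate
\[
q=(-1)^{n-1}\det\bar Y\,\phhi_{n+1}.
\]
The following is \cite[Theorem 3.2]{GSV}, supplemented by the formula~\eqref{star}.

\begin{theorem}\label{main}
The core determinant satisfies the generalized exchange relation
\begin{equation}\label{exchange}
\phhi_1\phhi_1^*=\sum_{i=0}^kc_i(X,Y)
\left((-1)^{n-1}\det\bar Y\,\phhi_{n+1}\right)^i\phhi_2^{k-i},
\end{equation}
in which $\phhi_1^*$ is a polynomial in the entries of $X$ and $Y$, namely,
\begin{equation}\label{star}
\phhi_1^*=\det\bar Y\sum_{i=1}^{k-1}\psi_i\,q^{i-1}\phhi_2^{k-1-i}
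-\det Y_{\hat2}^{\hat1}\,\phhi_2^{k-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\rho$ and $\sigma$ be the first and the $n$th rows of $\Phi$, that is, the second rows of
$B_0$ and $B_1$. For row vectors $u,v$ of length $N$, let $\la u,v\ra$ be the determinant of
$\Phi$ with $\rho$ replaced by $u$ and $\sigma$ replaced by $v$. This form is bilinear and
skew-symmetric, and it vanishes when an argument is one of the other $N-2$ rows of $\Phi$.
With $e=(1,0,\dots,0)$ we have
\[
\la\rho,\sigma\ra=\phhi_1,\qquad \la e,\sigma\ra=\phhi_2,\qquad \la e,r_i\ra=\psi_i.
\]
The coefficients $c_i$ can be expressed through the same form.

\begin{lemma}\label{pencil}
Let $r(t)=\sum_{i=0}^{k-1}t^ir_i$. Then
\[
\la\rho+t\sigma,\,r(t)\ra=(-1)^{n-1}\phhi_{n+1}\det(Y+tX).
\]
\end{lemma}

The lemma is proved in Section~\ref{minors}. Multiplying by $\det\bar Y$ and comparing the
coefficients of $t^i$, we get
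\begin{equation}\label{coef}
c_iq=\det\bar Y\,\bigl(\la\rho,r_i\ra+\la\sigma,r_{i-1}\ra\bigr),\qquad 1\le i\le k,
\end{equation}
where $r_k=0$.

Next, we apply Cramer's rule to $\Phi$ and to $Y$. Deleting the $n$th row and the first column
of $\Phi$ leaves a block triangular matrix with diagonal blocks $\bar Y$ and
$\Phi_{[n+1,N]}^{[n+1,N]}$, so the cofactor of $\Phi$ at the position $(n,1)$ is $q$. Therefore,
the first rows of the identities $\phhi_1\one_N=\adj(\Phi)\Phi$ and
$[\,c_0\one_n\ \ 0\,]=\adj(Y)B_0$ read
\[
\phhi_1e=\phhi_2\,\rho+q\,\sigma+\cdots,\qquad
c_0e=\det\bar Y\,r_0-\det Y_{\hat2}^{\hat1}\,\rho+\cdots,
\]
where the dots stand for linear combinations of the rows of $\Phi$ other than $\rho$ and
$\sigma$. Applying $\la\,\cdot\,,r_i\ra$ to the first equality and $\la\,\cdot\,,\sigma\ra$ to
the second, we obtain
\begin{align}
\phhi_2\la\rho,r_i\ra+q\la\sigma,r_i\ra&=\phhi_1\psi_i,\qquad 1\le i\le k-1,\label{pl1}\\
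c_0\phhi_2+\det\bar Y\,\la\sigma,r_0\ra&=-\phhi_1\det Y_{\hat2}^{\hat1}.\label{pl0}
\end{align}

Now substitute~\eqref{coef} into the right hand side of~\eqref{exchange} and collect the terms
that contain the same row $r_i$:
\begin{align*}
\sum_{i=0}^kc_iq^i\phhi_2^{k-i}
&=c_0\phhi_2^k+\det\bar Y\sum_{i=1}^k
\bigl(\la\rho,r_i\ra+\la\sigma,r_{i-1}\ra\bigr)q^{i-1}\phhi_2^{k-i}\\
&=\bigl(c_0\phhi_2+\det\bar Y\,\la\sigma,r_0\ra\bigr)\phhi_2^{k-1}\\
&\qquad+\det\bar Y\sum_{i=1}^{k-1}
\bigl(\phhi_2\la\rho,r_i\ra+q\la\sigma,r_i\ra\bigr)q^{i-1}\phhi_2^{k-1-i}.
\end{align*}
By~\eqref{pl1} and~\eqref{pl0}, this is $\phhi_1$ times the right hand side of~\eqref{star}.
\end{proof}

\begin{remark}\label{rem}
(i) Since $q=\la\rho,e\ra$, identity~\eqref{pl1} is the short Pl\"ucker relation for the
vectors $\rho,\sigma,e,r_i$. Thus~\eqref{exchange} is a linear combination of $k$ three-term
relations. It holds in $R$, and hence for matrices of the shape~\eqref{shape} over any
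commutative ring; $Y$ need not be invertible.

(ii) The polynomial $\phhi_1$ is nonzero (see Section~\ref{nonzero}), so~\eqref{exchange}
determines $\phhi_1^*$. In particular, \eqref{star} is the same function as the one
constructed in \cite{GSV}.

(iii) Irreducibility and coprimality of cluster variables are used in \cite{GSV} also to prove
the regularity of entire cluster structures. We do not reprove those statements.
\end{remark}

\section{Example 1: The Drinfeld double of $GL_n$}\label{double}

Here $a=k=n$ and $b=0$, so that $X$ and $Y$ are unrestricted and~\eqref{exchange} becomes
$\phhi_1\phhi_1^*=\det(\phhi_2Y+qX)$. For $n=2$ we have $\phhi_2=x_{22}$, $q=-y_{22}$,
$\psi_1=x_{12}$, and Theorem~\ref{main} is the factorization
\[
(y_{21}x_{22}-y_{22}x_{21})(y_{22}x_{12}-y_{12}x_{22})=\det(x_{22}Y-y_{22}X).
\]
For $n=3$ it gives
$\phhi_1^*=\det\bar Y\,(\psi_1\phhi_2+\psi_2\phhi_4\det\bar Y)-\det Y_{\hat2}^{\hat1}\,\phhi_2^2$,
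where $\psi_1$ and $\psi_2$ are determinants of size five.

\section{Example 2: Periodic band matrices}\label{band}

For the band matrices of \cite[Section 5]{GSV} one has $a=k<n$, $b=0$, and $Y$ is lower
triangular. The first row of $Y_{\hat2}^{\hat1}$ is then zero, and~\eqref{star} shows at once
that $\det\bar Y$ divides $\phhi_1^*$. In the tridiagonal case $k=2$ a single term remains:
\[
\phhi_1^*=\det\bar Y\,\psi_1=\det\bar Y\,
\det\begin{bmatrix}Y_{[3,n]}^{[2,n]}\\[3pt] X_{[1,1]}^{[2,n]}\end{bmatrix}.
\]
So $\phhi_1^*/\det\bar Y$ is a dense minor of $L$. It is the minor $x_{[3,1]}$ found by a
separate computation in the proof of \cite[Proposition 5.5]{GSV}.

\section{Properties of the core}\label{minors}

\subsection{Expressing $\det(Y+tX)$ via the core}

\begin{proof}[Proof of Lemma~\ref{pencil}]
Put $B(t)=\sum_{i=0}^{k-1}t^iB_i$. It follows from~\eqref{blocks} and $X^{[1,b]}=0$ that
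\[
B(t)=(Y+tX)P(t),\qquad
P(t)=\begin{bmatrix}\one_n&t\one_n&\cdots&t^{k-2}\one_n&t^{k-1}(\one_n)^{[1,b]}\end{bmatrix}.
\]
The first row of $B(t)$ is $r(t)$. Modulo the rows of $\Phi_{[n+1,N]}$, its second row is
$\rho+t\sigma$ and its $s$th row, $3\le s\le n$, is the $(s-1)$st row of $\Phi$. Indeed, every
nonzero row of $B_1,\dots,B_{k-1}$ other than $r_1,\dots,r_{k-1}$ and $\sigma$ belongs to
$\Phi_{[n+1,N]}$. Moving $r(t)$ from the $n$th position to the first one, we conclude that
\[
(-1)^{n-1}\la\rho+t\sigma,\,r(t)\ra
=\det\begin{bmatrix}B(t)\\\Phi_{[n+1,N]}\end{bmatrix}
=\det(Y+tX)\det\begin{bmatrix}P(t)\\\Phi_{[n+1,N]}\end{bmatrix}.
\]
The left hand side has degree at most $k$ in $t$, while $\det(Y+tX)$ has degree exactly $k$ by
Lemma~\ref{degree}. As $R$ is a domain, the last determinant does not depend on $t$. At $t=0$
it equals $\phhi_{n+1}$, because $P(0)=[\,\one_n\ \ 0\,]$.
\end{proof}

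This completes the proof of Theorem~\ref{main}.

\subsection{Nonvanishing of the core determinant}\label{nonzero}

This fact is needed only for Remark~\ref{rem}(ii). Set $Y_{[1,k]}^{[b+1,a]}$,
$Y_{[k+1,a]}^{[1,b]}$, $Y_{[a+1,n]}^{[a+1,n]}$ and $X_{[2,k]}^{[b+1,a-1]}$ to identity matrices
and all other entries to zero. Suppose that $\Phi z=0$, and split $z$ into blocks
$z_0,\dots,z_{k-1}$ according to~\eqref{blocks}. The rows with numbers greater than $k$ in the
blocks $B_i$ force all coordinates of $z$ to vanish, except possibly $z_{i,b+s}$ with
$0\le i\le k-2$, $1\le s\le k$. The other rows of $\Phi$ give
\[
z_{i,b+s}=-z_{i-1,b+s-1},\qquad 0\le i\le k-1,\quad 2\le s\le k,
\]
where $z_{-1,b+s}$ and $z_{k-1,b+s}$ are understood as zero. If $s>i+1$, these equations link
$z_{i,b+s}$ to $z_{-1,b+s-i-1}$, and otherwise they link it to $z_{k-1,b+s+k-1-i}$. Hence $z=0$,
and so $\phhi_1\ne0$.

\end{document}
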